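\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[parfill]{parskip}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lk}{\operatorname{Lk}}
\title{Reconstructing Cubical Manifolds and Sections of Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $d \geq 4$, we prove that every cubical $d$-polytope is determined by its $\lfloor d/2 \rfloor$-skeleton, and every cubical homology $(d-1)$-manifold by its $\lceil d/2 \rceil$-skeleton. Rowlands proved this for complexes that embed in a cube. We need no embedding, and we allow the faces to be arbitrary simple polytopes. For manifolds of dimension $2k \geq 4$, we show that an isomorphism of $k$-skeleta extends if and only if it preserves mod 2 intersection numbers.

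We also show that codimension two sections of cubes are \emph{not} determined by their graphs, answering a question of Brandenburg, Curtis, Giardino, Meroni, and Padrol. Finally, we answer a question of Bayer on Eulerian posets that agree with a polytope in all ranks but one.
\end{abstract}

\section{Introduction}
The \emph{$k$-skeleton} of a polytope is the poset of its faces of dimension at most $k$. A basic problem about any class of $d$-polytopes is to find the least $k$ for which the $k$-skeleton distinguishes the members of the class.

For the class of all $d$-polytopes, the answer is $d-2$. Whitney's theorem of 1932 gives the case $d=3$ \cite{whitney}, and Gr\"unbaum treated all dimensions in 1967 \cite[Chapter 12]{grunbaum}. For simplicial polytopes, about half as much is needed: Perles proved that the $\lfloor d/2 \rfloor$-skeleton suffices (see \cite{kalai97}). In 1984, Dancis showed that a simplicial homology $(d-1)$-manifold is determined by its $\lceil d/2 \rceil$-skeleton, and by its $\lfloor d/2 \rfloor$-skeleton when the middle homology vanishes \cite{dancis}.

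Cubical polytopes, whose facets are combinatorial cubes, might be expected to behave like simplicial ones. Joswig and Ziegler constructed cubical $d$-polytopes with the $(\lfloor d/2 \rfloor - 1)$-skeleton of a cube of arbitrarily high dimension \cite{jz}, and Sanyal and Ziegler produced many combinatorial types of them \cite{sz}. In the other direction, Rowlands proved the analogue of Dancis's theorem for cubical manifolds that are subcomplexes of some cube \cite{rowlands}.

That hypothesis is a real restriction. For instance, the 3-polytope dual to the square antiprism has a zone of quadrilaterals that crosses itself, which cannot happen inside a cube. Rowlands's theorem thus leaves the following open.

\begin{problem}
\label{cubical-problem}
Let $d \geq 4$. Is every cubical $d$-polytope determined, among cubical polytopes, by its $\lfloor d/2 \rfloor$-skeleton? More generally, does Dancis's theorem hold for all cubical homology manifolds?
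\end{problem}

A related line of work concerns sections of cubes. Brandenburg, Curtis, Giardino, Meroni, and Padrol recently proved that hyperplane sections of cubes are distinguished from one another by their graphs. They also showed that this fails in codimension four and higher, and they left two cases open \cite{slices}.

\begin{problem}[Brandenburg--Curtis--Giardino--Meroni--Padrol]
\label{section-problem}
Are the sections of cubes of codimension two, or of codimension three, distinguished by their graphs?
\end{problem}

One may also compare a polytope with posets that need not come from polytopes. Bayer showed that if an Eulerian poset agrees with a simple or simplicial $d$-polytope outside a single dimension $1 \leq r \leq d-2$, then it agrees in dimension $r$ too. She asked about the remaining polytopes \cite[Sections 5 and 7]{bayer}.

\begin{problem}[Bayer]
\label{bayer-problem}
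Can an Eulerian poset differ from the face poset of a $d$-polytope in exactly one dimension $r$, where $1 \leq r \leq d-2$?
\end{problem}

Our main result answers Problem \ref{cubical-problem} affirmatively, for all complexes whose faces are simple polytopes (Theorem \ref{main} and Corollary \ref{polytopes}). It also identifies exactly what the $k$-skeleton of a $2k$-manifold is missing when the middle homology is nonzero: the mod 2 intersection numbers of its $k$-cycles. To our knowledge, this criterion is new even for simplicial manifolds.

The method resembles that of Hinman \cite{hinman}, who reconstructed a 4-polytope from its edges and polygons by using Alexander duality to decide which cycles bound a face. Above the middle dimension, it is enough to apply duality in the link of one vertex, and there our argument is that of Perles and Dancis. The difficulty is the middle dimension, where the links do not carry enough information. In that case we build two $k$-cycles that meet in a single vertex, and we use duality in the whole manifold to control how they cross.

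We also give short negative answers to Problems \ref{section-problem} and \ref{bayer-problem}. For the first, we follow \cite{hinman} and bend a facet along a cycle of existing edges (Theorem \ref{sections}). For the second, we exploit triangles in the face poset (Theorem \ref{eulerian}).

Section \ref{s:prelim} contains definitions and the form of duality that we use. Section \ref{s:above} handles faces above the middle dimension, and Section \ref{s:middle} handles the middle dimension. In Section \ref{s:main}, we assemble the main theorem and show that its bounds are sharp. Sections \ref{s:sections} and \ref{s:eulerian} answer Problems \ref{section-problem} and \ref{bayer-problem}.

\section{Preliminaries}
\label{s:prelim}
For standard facts about polytopes, see \cite{grunbaum}. All chains, homology, and cohomology have coefficients in $\Z_2$.

\subsection{Complexes with simple faces}

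\begin{definition}
A \emph{polytopal complex} is a finite regular CW complex in which each face has the face poset of a convex polytope, and any two faces intersect in a (possibly empty) face. The complex \emph{has simple faces} if all of these polytopes are simple. It is \emph{cubical} if they are all cubes.
\end{definition}

Simplicial complexes and cubical complexes both have simple faces. We write $\F(X)$ for the face poset of $X$ and $\F_0^k(X)$ for its $k$-skeleton. An isomorphism of face posets induces a homeomorphism of barycentric subdivisions. We may therefore identify isomorphic skeleta as complexes.

\begin{definition}
Let $X$ have simple faces, and let $v$ be a vertex. For a face $G \ni v$, let $G/v$ be the set of edges of $G$ that contain $v$. The \emph{link} of $v$ is
\[
\Lk(v,X) := \{G/v : v \in G \in \F(X)\}.
\]
\end{definition}

\begin{observation}
\label{link}
In a simple polytope $G$, we have $|G/v| = \dim G$, and each subset of $G/v$ is the set of edges at $v$ of a face of $G$. Also, if $G/v = G'/v$, then $G \cap G'$ contains every edge of $G$ or $G'$ at $v$, so $G = G \cap G' = G'$. Hence $\Lk(v,X)$ is a simplicial complex, and its $(j-1)$-faces correspond bijectively to the $j$-faces of $X$ containing $v$. In particular, $\F_0^k(X)$ determines the $(k-1)$-skeleton of every vertex link.
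\end{observation}

\subsection{Homology manifolds and duality}

\begin{definition}
A simplicial complex $L$ is a \emph{homology $n$-sphere} if the link of each face $\sigma$, including $\sigma = \emptyset$, has dimension $n-|\sigma|$ and the homology of a sphere of that dimension. A complex with simple faces is a \emph{homology $(d-1)$-manifold} if all of its vertex links are homology $(d-2)$-spheres.
\end{definition}

The underlying space of such a complex is a compact polyhedron with the local homology of $\mathbb{R}^{d-1}$ at every point. The boundary of a $d$-polytope with simple facets is an example. We use duality in the following form, where $H_c^*$ denotes cohomology with compact supports (see \cite[Chapter V]{bredon} and \cite[Chapter 8]{munkres}).

\begin{theorem}[Poincar\'e--Alexander duality]
\label{duality}
Let $Y$ be a homology $n$-manifold, $S$ a subcomplex, and $U \subseteq Y$ an open set. There are isomorphisms
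\[
H_j(U, U \setminus S) \cong H_c^{n-j}(U \cap S),
\]
natural with respect to enlarging $U$ and shrinking $S$. If $Y$ is a homology $n$-sphere and $\emptyset \neq S \neq Y$, then $\tilde H_j(Y \setminus S) \cong \tilde H^{n-j-1}(S)$.
\end{theorem}

\begin{definition}
Let $Y$ be a homology $2k$-manifold, and let $D : H_k(Y) \to H^k(Y)$ be the isomorphism given by $U = S = Y$. The \emph{intersection number} of two cellular $k$-cycles $z, y$ is $z \cdot y := \langle D[z], [y] \rangle \in \Z_2$.
\end{definition}

Note that $z \cdot y = 0$ whenever $z$ or $y$ is a boundary.

For a set $\tau$ of vertices of a simplicial complex $L$, let $L - \tau$ be the subcomplex induced on the vertices outside $\tau$. Let $\partial \tau$ be the complex of proper subsets of $\tau$.

\begin{lemma}
\label{complement}
Let $L$ be a homology $(d-2)$-sphere and $1 \leq m \leq d-2$. Let $\tau$ be a set of $m+1$ vertices with $\partial \tau \subseteq L$.
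\begin{enumerate}
\item If $\tau \in L$, then $L - \tau$ has vanishing reduced homology.
\item If $\tau \notin L$, then $\tilde H_{d-m-2}(L - \tau) \cong \Z_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subcomplex of $L$ induced on $\tau$ is a simplex in the first case and an $(m-1)$-sphere in the second. Its complement in $L$ deformation retracts onto $L - \tau$. Now apply Theorem \ref{duality}.
\end{proof}

\section{Reconstructing faces above the middle dimension}
\label{s:above}
We first show that a face can be recognized at any one of its vertices. The proof carries edges from vertex to vertex along polygons, as in the familiar reconstruction of a simple polytope from its 2-skeleton (see \cite{kalai88, joswig}).

\begin{lemma}
\label{one-vertex}
Let $X$ and $Y$ be complexes with simple faces and a common $m$-skeleton, where $m \geq 2$. Let $F$ be an $(m+1)$-face of $X$, and let $v$ be a vertex of $F$. If $F/v \in \Lk(v,Y)$, then $Y$ has a unique $(m+1)$-face $F'$ with $\partial F' = \partial F$.
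\end{lemma}

\begin{proof}
Let $F'$ be the face of $Y$ with $F'/v = F/v$. Call a vertex $u$ \emph{good} if it lies in both $F$ and $F'$ and $F/u = F'/u$. Thus $v$ is good.

Let $u$ be good, and let $e = uw$ be an edge in $F/u$. The polygons of $F$ containing $e$ are those spanned at $u$ by $e$ and one other edge of $F/u$. The same is true of $F'$. Since $X$ and $Y$ have the same 2-skeleton, Observation \ref{link} shows that $F$ and $F'$ have the same polygons containing $e$. As $F$ is simple, $F/w$ consists of the edges of these polygons at $w$, and so does $F'/w$. Hence $w$ is good.

The graphs of $F$ and $F'$ are connected, so all their vertices are good. Let $G$ be a nonempty proper face of $F$, and let $u$ be a vertex of $G$. Then $F'$ has a face $G'$ with $G'/u = G/u$. Both $G$ and $G'$ lie in the common $m$-skeleton, so $G = G'$ by Observation \ref{link}. This gives $\partial F \subseteq \partial F'$, and the reverse inclusion follows in the same way. Uniqueness also follows from Observation \ref{link}.
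\end{proof}

\begin{lemma}
\label{above}
Let $X$ and $Y$ be homology $(d-1)$-manifolds with simple faces and a common $m$-skeleton, where $d \geq 4$ and $d/2 \leq m \leq d-2$. Then the boundary of each $(m+1)$-face of $X$ is the boundary of an $(m+1)$-face of $Y$.
\end{lemma}

\begin{proof}
Let $F$ be an $(m+1)$-face of $X$. Choose a vertex $v \in F$ and put $\tau = F/v$. The links $\Lk(v,X)$ and $\Lk(v,Y)$ have the same $(m-1)$-skeleton, which contains $\partial \tau$.

Since $d-m-1 \leq m-1$, the complexes $\Lk(v,X) - \tau$ and $\Lk(v,Y) - \tau$ have the same reduced homology in degree $d-m-2$. For the first complex this group vanishes, by Lemma \ref{complement}(1). Lemma \ref{complement}(2) then forces $\tau \in \Lk(v,Y)$, and Lemma \ref{one-vertex} applies.
\end{proof}

\section{Reconstructing faces from the middle dimension}
\label{s:middle}
Now let $d = 2k+1$. The $k$-skeleton gives only the $(k-1)$-skeleton of each link, and a neighborly $(2k-1)$-sphere is far from determined by that. We will supplement it with global information. The next lemma is a version of a classical fact: two cycles that meet at one point, and are linked near that point, have odd intersection number.

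For a cellular $k$-chain $z$ and a vertex $v$, let $z/v$ be the sum of the simplices $G/v$ over all faces $G$ of $z$ that contain $v$. This is a $(k-1)$-chain of the link, and $\partial(z/v) = (\partial z)/v$.

\begin{lemma}
\label{crossing}
Let $Y$ be a homology $2k$-manifold with simple faces, where $k \geq 2$. Let $v$ be a vertex, $L = \Lk(v,Y)$, and $\tau \notin L$ a set of $k+1$ edges at $v$. Suppose that a subcomplex $S$ and a $k$-cycle $z$ satisfy the following:
\begin{enumerate}
\item $S$ is homeomorphic to a $k$-sphere, $v \in S$, and $\Lk(v,S) = \partial \tau$.
\item No face of $z$ meets $S$ at a point other than $v$.
\item The cycle $z/v$ is nonzero in $H_{k-1}(L - \tau)$.
\end{enumerate}
Then $z \cdot S = 1$, where $S$ is regarded as the sum of its $k$-faces.
\end{lemma}

\begin{proof}
Let $U$ be the open star of $v$ in the barycentric subdivision of $Y$. Then $U$ is an open cone over $L$, and each face $G \ni v$ meets $U$ in the cone over the simplex $G/v$. In particular, $U \cap S$ is an open $k$-ball, and
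\[
U \setminus S \cong (L \setminus \partial \tau) \times (0,1).
\]
Since $\tau \notin L$, this space deformation retracts onto a copy of $L - \tau$. Theorem \ref{duality} gives a commutative diagram
\[
\begin{array}{ccccc}
H_k(Y) & \longrightarrow & H_k(Y, Y \setminus S) & \longleftarrow & H_k(U, U \setminus S)\\[2pt]
\downarrow & & \downarrow & & \downarrow\\[2pt]
H^k(Y) & \longrightarrow & H^k(S) & \longleftarrow & H_c^k(U \cap S)
\end{array}
\]
whose vertical maps are isomorphisms. The lower right map is an isomorphism because $U \cap S$ is an open ball in the sphere $S$. Hence the upper right map is an isomorphism as well.

Cut $z$ at half the height of the cone $U$. After subdividing, we obtain $z = z' + z''$, where $z'$ is a cone over $z/v$ contained in $U$, and $z''$ avoids $v$. By condition 2, the chain $z''$ avoids $S$. Thus $z$ and $z'$ represent the same class in $H_k(Y, Y \setminus S)$.

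The boundary of $z'$ is a copy of $z/v$, which is nonzero in $H_{k-1}(U \setminus S)$ by condition 3. So $z'$ is nonzero in $H_k(U, U \setminus S)$. The diagram now shows that $D[z]$ restricts to the nonzero element of $H^k(S)$. Therefore $z \cdot S = 1$.
\end{proof}

\begin{lemma}
\label{middle}
Let $X$ and $Y$ be homology $2k$-manifolds with simple faces and a common $k$-skeleton, where $k \geq 2$. Suppose that each pair of $k$-cycles has the same intersection number in $X$ as in $Y$. Then the boundary of each $(k+1)$-face of $X$ is the boundary of a $(k+1)$-face of $Y$.
\end{lemma}

\begin{proof}
Let $F$ be a $(k+1)$-face of $X$. Choose a vertex $v \in F$, and put $\tau = F/v$ and $S = \partial F$. Then $S$ is a $k$-sphere in the common skeleton, and $\Lk(v,S) = \partial \tau$. By Lemma \ref{one-vertex}, it is enough to show that $\tau \in \Lk(v,Y)$. Suppose not.

Lemma \ref{complement}(2), with $d = 2k+1$ and $m = k$, provides a $(k-1)$-cycle $c$ that does not bound in $\Lk(v,Y) - \tau$. The two links of $v$ have the same $(k-1)$-skeleton, so $c$ is also a cycle of $\Lk(v,X) - \tau$. There it does bound, by Lemma \ref{complement}(1). We may therefore write
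\[
c = \partial(E_1/v) + \cdots + \partial(E_p/v),
\]
where $E_1, \ldots, E_p$ are $(k+1)$-faces of $X$ that contain $v$ and contain no edge of $\tau$.

Each intersection $E_i \cap F$ is a face that contains $v$ but has no edge at $v$. Hence $E_i \cap F = \{v\}$. Put
\[
z := \partial E_1 + \cdots + \partial E_p.
\]
The faces $E_i$ need not belong to $Y$, but $z$ lies in the common $k$-skeleton, so it is a cycle of $Y$. Its faces meet $S$ only at $v$, and $z/v = c$. By Lemma \ref{crossing}, we have $z \cdot S = 1$ in $Y$.

In $X$, however, $S$ bounds $F$, so $z \cdot S = 0$. This contradicts our hypothesis.
\end{proof}

\section{Half of the skeleton is necessary and sufficient}
\label{s:main}
We can now answer Problem \ref{cubical-problem}.

\begin{theorem}
\label{main}
Let $X$ and $Y$ be homology $(d-1)$-manifolds with simple faces, where $d \geq 4$. Let $\varphi : \F_0^k(X) \to \F_0^k(Y)$ be an isomorphism.
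\begin{enumerate}
\item If $k \geq d/2$, then $\varphi$ extends to an isomorphism $\F(X) \to \F(Y)$.
\item If $d = 2k+1$, then $\varphi$ extends to an isomorphism $\F(X) \to \F(Y)$ if and only if
\[
\varphi(z) \cdot \varphi(y) = z \cdot y \quad \text{for all $k$-cycles $z, y$ of $X$.}
\]
In particular, $\varphi$ extends whenever $H_k(X) = H_k(Y) = 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Identify the $k$-skeleta by $\varphi$. For part 1, assume $k \leq d-2$, as otherwise there is nothing to prove. Apply Lemma \ref{above} with $m = k$, once as stated and once with $X$ and $Y$ exchanged. This gives a bijection between the $(k+1)$-faces of $X$ and $Y$ that preserves boundaries. So $\varphi$ extends to the $(k+1)$-skeleta, and we repeat until we reach the facets.

For part 2, suppose $\varphi$ preserves intersection numbers. Applying Lemma \ref{middle} in both directions extends $\varphi$ to the $(k+1)$-skeleta. Since $k+1 > d/2$, part 1 extends it the rest of the way. Conversely, an isomorphism $\F(X) \to \F(Y)$ induces a homeomorphism, which preserves mod 2 intersection numbers. Finally, if $H_k(X) = H_k(Y) = 0$, then all intersection numbers vanish.
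\end{proof}

\begin{corollary}
\label{polytopes}
Let $P$ and $Q$ be $d$-polytopes with simple facets, where $d \geq 4$. Then every isomorphism between their $\lfloor d/2 \rfloor$-skeleta extends to an isomorphism $\F(P) \to \F(Q)$. In particular, this holds for cubical polytopes.
\end{corollary}

The hypothesis on facets cannot be dropped for $d \geq 5$, since general $d$-polytopes are not determined by their $(d-3)$-skeleta \cite{grunbaum, hinman}. Nor can the dimensions of the skeleta be lowered.

\begin{theorem}
\label{sharp}
Fix $d \geq 4$ and $0 \leq k < d$.
\begin{enumerate}
\item Cubical homology $(d-1)$-manifolds are distinguished by their $k$-skeleta if and only if $k \geq \lceil d/2 \rceil$.
\item The $d$-polytopes with simple facets are distinguished by their $k$-skeleta if and only if $k \geq \lfloor d/2 \rfloor$.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{main}(1) and Corollary \ref{polytopes}.

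For necessity, recall that a simplicial $e$-polytope is \emph{neighborly} if every $\lfloor e/2 \rfloor$ of its vertices span a face. For each $e \geq 3$, there are non-isomorphic neighborly $e$-polytopes with the same number of vertices. This is elementary for $e = 3$; for $e \geq 4$, see \cite{padrol}. Taking $e = d$ proves necessity in part 2.

For part 1, we use the standard mirroring construction (see \cite{bbc}). Take $e = d-1$, and let $K, K'$ be the boundary complexes of two such polytopes on the vertex set $\{1, \ldots, N\}$. Let $M(K)$ consist of those faces of $[0,1]^N$ whose set of nonconstant coordinates belongs to $K$. Every vertex link of $M(K)$ is isomorphic to $K$. Hence $M(K)$ and $M(K')$ are non-isomorphic cubical $(d-1)$-manifolds. Both contain every face of $[0,1]^N$ of dimension at most $\lfloor (d-1)/2 \rfloor = \lceil d/2 \rceil - 1$, so their skeleta of that dimension coincide.
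\end{proof}

When $d$ is odd, the manifolds $M(K)$ and $M(K')$ also show that the condition on intersection numbers in Theorem \ref{main}(2) can fail.

Our argument needs the 2-skeleton, and it does not address the dual question of Joswig \cite{joswig}.

\begin{problem}[Joswig]
Is every cubical polytope determined by its facet-ridge graph?
\end{problem}

\section{The graph of a codimension two section is not enough}
\label{s:sections}
A \emph{codimension $c$ section} of a cube is its intersection with an affine subspace of codimension $c$ that meets its interior. Hinman \cite[Section 4]{hinman} moves one vertex of a cross-polytopal facet so that the facet splits into two pyramids. We do the same to a prism over an octahedron. The point is that the bend costs only one additional coordinate.

Consider the octahedron and the affine function
\[
O := \{x \in [0,1]^4 : x_1 + x_2 + x_3 + x_4 = 2\}, \qquad g(x) := x_1 + x_2 - 1.
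\]
The function $g$ takes the values $1$ and $-1$ at two opposite vertices of $O$, and it vanishes at the other four. The plane $g = 0$ therefore divides $O$ into two square pyramids, without creating any vertices or edges. Define
\begin{align*}
P &:= \left\{(x,s,t) \in [0,1]^6 : x \in O,\ t = s + \tfrac12 g(x)\right\},\\
Q &:= \left\{(x,s,t) \in [0,1]^6 : x \in O,\ t = \tfrac12 (s+1) + \tfrac14 g(x)\right\}.
\end{align*}
Each is cut out of $[0,1]^6$ by two independent equations. Setting $x_1 = \cdots = x_4 = s = \frac12$ gives an interior point of the cube in each. Thus $P$ and $Q$ are 4-dimensional sections of codimension two.

\begin{claim}
The graphs of $P$ and $Q$ are isomorphic, but $P$ has 12 facets and $Q$ has 11.
\end{claim}

\begin{proof}
Eliminating $t$ identifies each polytope with a set $\{(x,s) : x \in O,\ a(x) \leq s \leq b(x)\}$. In both cases $b = \min(1, 1 - g/2)$. For $P$ we have $a = \max(0, -g/2)$, and for $Q$ we have $a = 0$. Note that $b - a \geq \frac12$ on $O$.

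Sort the proper nonempty faces by the sign of the coefficient of $s$ in a functional that exposes them. There are three kinds:
\begin{itemize}
\item upper faces, one over each face of the subdivision of $O$ into domains of linearity of $b$,
\item lower faces, described in the same way by $a$,
\item vertical faces, one of dimension $j+1$ over each proper $j$-face of $O$.
\end{itemize}
Each subdivision is either $O$ itself or the division into two pyramids, so each has the graph of $O$. Both $P$ and $Q$ therefore have the graph of $O \times [0,1]$. Both have eight vertical facets and two upper facets. However, $P$ has two lower facets and $Q$ has one.
\end{proof}

This settles every codimension.

\begin{theorem}
\label{sections}
Let $d, c \geq 1$. The codimension $c$ sections of $[0,1]^{d+c}$ are distinguished by their graphs if and only if $d \leq 3$ or $c = 1$.
\end{theorem}

\begin{proof}
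The case $d \leq 2$ is trivial, the case $d = 3$ is Whitney's theorem, and the case $c = 1$ is \cite[Theorem 1.1]{slices}. For $d \geq 4$ and $c \geq 2$, take the products of $P$ and $Q$ with $[0,1]^{d-4} \times \{\frac12\}^{c-2}$. These are codimension $c$ sections of $[0,1]^{d+c}$ with isomorphic graphs and different numbers of facets.
\end{proof}

\section{Eulerian posets}
\label{s:eulerian}
A finite graded poset with least and greatest elements is \emph{Eulerian} if each nontrivial interval has equally many elements of even and odd rank. In particular, each interval of length two has exactly two middle elements. We assign dimension $j$ to the elements of rank $j+1$.

The first half of the following proof is in the spirit of Gr\"unbaum's recovery of intermediate ranks \cite[p.~233]{grunbaum}. The triples in the second half resemble what Hinman calls triangular subsets \cite[Section 6]{hinman}.

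\begin{theorem}
\label{eulerian}
Let $P$ be a $d$-polytope, $\mathscr{Q}$ an Eulerian poset of rank $d+1$, and $1 \leq r \leq d-2$. Delete the elements of dimension $r$ from $\F(P)$ and from $\mathscr{Q}$. Then any isomorphism between the remaining posets extends to an isomorphism $\F(P) \to \mathscr{Q}$.
\end{theorem}

\begin{proof}
Identify the remaining posets, and let $q \in \mathscr{Q}$ have dimension $r$. Then $q$ covers at least two $(r-1)$-faces of $P$ and is covered by at least two $(r+1)$-faces. Any two of the latter intersect in a face of dimension at most $r$ that contains all of the former. So there is a unique $r$-face $\pi(q)$ of $P$ that contains every face covered by $q$, and it lies in every face covering $q$.

Let $A$ be covered by $q$, and let $C$ be an $(r-2)$-face of $A$. The interval $[C,q]$ has two middle elements, which must be the two facets of $\pi(q)$ containing $C$. Since the facet-ridge graph of $\pi(q)$ is connected, $q$ covers every facet of $\pi(q)$. Dually, $q$ is covered by every $(r+1)$-face containing $\pi(q)$. Thus $q$ and $\pi(q)$ have the same cover relations, and it remains to show that $\pi$ is a bijection.

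For an $r$-face $F$, put $\mu(F) = |\pi^{-1}(F)| - 1$. Call two $r$-faces \emph{neighbors} if they are the middle elements of an interval of length two in $\F(P)$. The corresponding interval of $\mathscr{Q}$ also has two middle elements, so neighbors $F, F'$ satisfy $\mu(F) = -\mu(F')$.

Given $F$, choose faces $C \subset F \subset D$ of dimensions $r-2$ and $r+2$. The interval $[C,D]$ is the face poset of a 3-polytope, whose edges are the $r$-faces between $C$ and $D$. Two of these edges are neighbors exactly when they are consecutive on a polygon, so their neighbor graph is connected. By Euler's formula, every 3-polytope has a triangular face or a vertex of degree three. Either one gives three pairwise neighboring edges, on which $\mu$ must vanish. By connectedness, $\mu(F) = 0$.
\end{proof}

\end{document}
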